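\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\PSL}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}

\title{Structure and rigidity of geometric limits: shorter proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ohshika and Soma proved that a non-elementary geometric limit of Kleinian surface groups has a uniformly bi-Lipschitz model made of bricks in $S\times(0,1)$, and that it is determined by its topological type and its end invariants. We give shorter proofs of both theorems. The embedding of the model comes from an elementary lemma on families of intervals. Rigidity is proved without constructing a bi-Lipschitz homeomorphism between the two manifolds: we compare their length functions by pulling loops back under a map of degree one.
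\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A sequence of Kleinian groups can be followed either as a sequence of representations or as a sequence of closed subgroups of $\PSL$. The limit in the second sense, the geometric limit, may be much larger than the algebraic one. J{\o}rgensen and Marden \cite{jm} found cyclic groups whose geometric limit has rank two. Kerckhoff and Thurston \cite{kt} exhibited the same phenomenon among quasi-Fuchsian groups of a surface $S$; their limit manifold is $S\times(0,1)$ with a curve deleted. Infinitely many curves are deleted in the examples of Bonahon and Otal \cite{bo}, and a subsurface in those of Brock \cite{br}. Thus the limit need not be finitely generated, in which case the ending lamination theorem \cite{mi2,bcm} does not apply to it.

The general picture is due to Ohshika and Soma \cite{os}, following Soma \cite{so1} and an announcement by Brock, Canary and Minsky; see \cite{oh} for a summary and applications. Theorem A of \cite{os} describes every geometric limit by a model embedded in $S\times(0,1)$. Theorem D classifies geometric limits up to isometry. We shall reprove these two theorems in full, together with Corollary B of \cite{os}. Theorem C of \cite{os}, the converse of Theorem A, is neither reproved nor used here.

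Two parts of the original proofs are laborious. The first is the embedding of an infinite model. In \cite{so1,os}, embeddings of finite parts are corrected by infinitely many twists, whose supports must be controlled near accumulation levels. We replace this with Lemma \ref{intervals}, a short induction with no limiting process.

The second, which takes up much of \cite{os}, is a bi-Lipschitz model theorem for infinite brick manifolds, from which Theorem D is deduced. It requires estimates of meridian coefficients, unknottedness of short geodesics, least-area surfaces, topological ordering and cut systems, and it reopens the proof of \cite{bcm}. We replace it with a counting argument, Lemma \ref{lengths}. The deep results which we quote are the model theorem for surface groups, the length bounds along tight geodesics and McMullen's rigidity theorem. All three are also inputs of \cite{os}, and we need only their statements.

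Several ideas below are borrowed. Taking a limit of Minsky's models, and using pleated surfaces at wild ends, come from \cite{os}. The insertion of tubes in \S\ref{SS_tubes} follows Bowditch \cite{bow2}, Soma \cite{so2} and \cite{os}. Aiming only at a quasi-isometry of universal covers is the strategy of \cite{mi1,bow2}, and our extension over thin parts imitates Schwartz's extension over horoballs \cite{sch}. Lemma \ref{intervals} is a relative of Halin's theorem on tree representations of chordal graphs \cite{ha}. Lemma \ref{lengths} makes quantitative the classical proof that a map of non-zero degree is virtually surjective on fundamental groups.

\section{Main results}

Throughout, $S$ is a connected orientable hyperbolic surface of finite type. A \emph{Kleinian surface group} is the image of a discrete faithful representation of $\pi_1(S)$ in $\PSL$ which is parabolic on the punctures. For a hyperbolic $3$-manifold $N$, let $N_0$ be the complement of the open cusps of its $\ve$-thin part, where $\ve$ is a fixed small Margulis constant.

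An end of $N_0$ is \emph{tame} if it has a neighbourhood $F\times[0,\infty)$ cut off by a compact incompressible surface, and \emph{wild} otherwise. A tame end is geometrically finite or simply degenerate \cite{bon}, and its \emph{end invariant} is accordingly a conformal structure or an ending lamination. Wild ends have no invariant. As in \cite{os}, a homeomorphism preserving end invariants is understood to preserve the non-cuspidal parts.

A \emph{brick} is a product $F\times J$, where $F$ is a compact connected essential subsurface of $S$ with $\chi(F)<0$ and $J$ is a closed or half-open interval. Its \emph{fronts} are the components of $F\times\partial J$. A \emph{brick manifold} is a connected union of countably many bricks glued along essential subsurfaces of their fronts. It is \emph{labelled} when each half-open brick carries a conformal structure or an ending lamination. A \emph{block decomposition} divides it into the pieces of Minsky's model, recalled in \S\ref{SS_model}, compatibly with the horizontal and vertical directions and with the labels. The metrics of these pieces define the \emph{model metric}. We keep the lettering of \cite{os}.

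\begin{thmA}
Let $G$ be a non-elementary geometric limit of Kleinian surface groups $G_n\cong\pi_1(S)$, and put $N=\hh^3/G$. Then $N_0$ is $K$-bi-Lipschitz homeomorphic to a labelled brick manifold $M$ with the model metric of a block decomposition, where $K$ depends only on $\chi(S)$. Moreover:
\begin{enumerate}[\rm (i)]
\item $\partial M$ consists of tori and open annuli;
\item no properly embedded incompressible annulus joins two different components of $\partial M$;
\item the core of an embedded incompressible half-open annulus tending to a wild end $e$ is homotopic into an annular component of $\partial M$ tending to $e$;
\item $M$ embeds in $S\times(0,1)$ so that every brick is the product of an essential subsurface with an interval, and every geometrically finite end lies on $S\times\{0,1\}$.
\end{enumerate}
\end{thmA}

\begin{corB}
In this situation $N_0$ has countably many ends, and the injectivity radius on the convex core of $N$ is bounded above in terms of $\chi(S)$.
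\end{corB}

\begin{thmD}
Let $G_1$ and $G_2$ be non-elementary geometric limits of Kleinian surface groups isomorphic to $\pi_1(S)$. Every homeomorphism $f:\hh^3/G_1\to\hh^3/G_2$ which preserves the end invariants is properly homotopic to an isometry.
\end{thmD}

Here is an outline. The model $M$ is a limit of the models of the $G_n$. Only boundedly many of its pieces meet any one level, so their relative position in $S$ is eventually constant up to homeomorphism. Lemma \ref{intervals} assembles these positions into an embedding.

For Theorem D, we cut $M$ along tubes whose cores have bounded length for both groups. This gives a map of degree one from $M$ to the first manifold and a companion map to the second, which are controlled simultaneously. Given a short loop in the first manifold, we take its preimage in $M$ and send it to the second. The result is covered by boundedly many sets of bounded diameter, which bounds the length of the corresponding geodesic. A quasi-isometry between the universal covers follows.

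\section{Preliminaries}

Kleinian groups are torsion-free, and $\ell$ denotes translation length.

\subsection{The curve graph and tight geodesics}

For a compact surface $F$ of genus $g$ with $p$ boundary components, put $\xi(F)=3g+p$. If $\xi(F)\ge4$, the curve graph $\cc(F)$ has as vertices the essential non-peripheral simple closed curves. Edges join disjoint curves when $\xi(F)>4$, and minimally intersecting curves when $\xi(F)=4$. This graph is Gromov hyperbolic \cite{mm1}, and its boundary is the space of ending laminations \cite{kl}.

A \emph{tight geodesic} is a sequence of multicurves $v_i$ such that curves of $v_i$ and $v_j$ are at distance $|i-j|$ for $i\neq j$, and $v_i$ is the non-peripheral boundary of the subsurface filled by $v_{i-1}\cup v_{i+1}$. When $\xi(F)=4$, it is just a geodesic. A curve can be joined by a tight geodesic to any curve or ending lamination \cite{mm2}, \cite[Lemma 5.14]{mi2}. We use Minsky's a priori bounds in the form given by Bowditch \cite{bow1}.

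\begin{theorem}\label{apriori}
Given $F$, $L$ and $r$, there are $L'$ and $r'$ with the following property. Take a discrete faithful representation $\pi_1(F)\to\PSL$ with $\ell\le L$ on each component of $\partial F$, and a tight geodesic $v_0,\dots,v_m$.
\begin{enumerate}[\rm (1)]
\item If $v_0$ and $v_m$ are curves with $\ell\le L$, then every curve of every $v_i$ has $\ell\le L'$.
\item If $v_0$ and $v_m$ are within distance $r$ of curves with $\ell\le L$, the same holds for $r'\le i\le m-r'$.
\end{enumerate}
\end{theorem}

Consider a simply degenerate end facing $F$, with ending lamination $\lambda$. By Thurston's theorem (see \cite[\S2.2]{mi2}), curves on $F$ converge to $\lambda$ exactly when their geodesic representatives exit the end, and some such sequence $c_j$ has lengths bounded in terms of $F$.

\begin{corollary}\label{ray}
All but finitely many curves of a tight ray converging to $\lambda$ have length bounded in terms of $F$.
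\end{corollary}

\begin{proof}
Part (1) applies to tight geodesics from $c_0$ to $c_j$. By hyperbolicity, a tail of the ray lies uniformly close to their union. Now apply part (2).
\end{proof}

\subsection{Hyperbolic 3-manifolds}

Suppose that two points at distance $\rho$ from a line in $\hh^3$ differ by a translation $l$ along it and a rotation $\theta$ about it. Their distance $d$ satisfies
\begin{equation}\label{dist}
\sinh^2(d/2)=\cosh^2\rho\,\sinh^2(l/2)+\sinh^2\rho\,\sin^2(\theta/2).
\end{equation}
Moving both points a distance $s\le\rho$ towards the line multiplies $\sinh(d/2)$ by at most $2e^{-s}$, and by at least $e^{-s}/2$ if $s\le\rho-1$. For points on a horosphere the factor is $e^{-s}$; references to \eqref{dist} include this case. In particular, the injectivity radius is small exactly at points deep in the thin part. We write $\pr:N\to N_0$ for the retraction along the geodesics running into the cusps.

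For a Kleinian group $G$, let $\Sigma_R(x)=\{\gamma\in G: d(x,\gamma x)\le R\}$. Let $C_R$ be the set of $x\in\hh^3$ for which $\Sigma_R(x)$ contains two non-commuting elements.

\begin{lemma}\label{margulis}
For every $R$ there is $D$, independent of $G$, such that:
\begin{enumerate}[\rm (1)]
\item the injectivity radius on $C_R$ is at least $1/D$;
\item if $a,b\in G$ do not commute, then $\{x: a,b\in\Sigma_R(x)\}$ has diameter at most $D$;
\item if $\Sigma\subset G$ is finite and $\ell\le R$ on $\Sigma\cup\Sigma^2$, then $\Sigma\subset\Sigma_D(y)$ for some $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x$ lies at depth greater than $R$ in a lifted component of the thin part, then $\Sigma_R(x)$ lies in its abelian stabiliser. This gives (1).

The set in (2) is convex. If it contains a long segment, then near the midpoint $a$ and $b$ are close to screw motions along that segment. Their commutator then moves the midpoint very little, contradicting (1).

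Part (3) is a case of \cite[Theorem 1.4]{bf}.
\end{proof}

\begin{theorem}[McMullen {\cite[Theorem 2.9]{mc}}]\label{mcmullen}
If the injectivity radius is bounded above on the convex core of $\hh^3/G$, then the limit set of $G$ carries no invariant measurable line field.
\end{theorem}

\subsection{Model manifolds of surface groups}\label{SS_model}

The extended model $\wh M$ of a Kleinian surface group \cite[\S\S3.4, 8]{mi2} is a locally finite union of the following pieces.

A \emph{block} is obtained from $F\times[-1,1]$, where $\xi(F)=4$, by deleting two trenches $A^-\times[-1,-\frac12)$ and $A^+\times(\frac12,1]$. The cores of the annuli $A^\pm$ are adjacent in $\cc(F)$. A block has one of two fixed metrics. It consists of a \emph{central part} $F\times[-\frac12,\frac12]$ and of \emph{legs}, each the product of a pair of pants with an interval.

An \emph{outer piece} is a boundary block together with the exterior attached to it. It is obtained from $X\times[-1,\infty)$ by deleting $A\times[-1,0)$. Here $X$ is a component of the conformal boundary, and $A$ consists of its cusps and of collars of a pants decomposition of bounded length. After a uniformly bi-Lipschitz change, its metric is $e^{2\max(t,0)}\sigma+dt^2$, where $\sigma$ is the hyperbolic metric rescaled conformally to make the thin parts Euclidean cylinders of circumference $\ve$. It consists of an \emph{outer part} $X\times[0,\infty)$ and of legs.

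Legs are glued in pairs by isometries of a fixed pair of pants. The resulting boundary consists of Euclidean tori and annuli, which are filled with hyperbolic \emph{tubes} and \emph{cusps}. A tube is determined by its meridian coefficient $\omega$. Tubes with bounded $\omega$ lie in a compact family, and the radius tends to infinity with $|\omega|$.

The model is identified with $S\times(0,1)$ so that each of these parts is the product of a subsurface with an interval, and the outer parts reach $S\times\{0,1\}$. The tubes and cusps are disjoint, essential and pairwise non-homotopic.

\begin{theorem}[Brock--Canary--Minsky \cite{bcm}]\label{bcm}
There are constants $K$ and $k$, depending only on $S$, and a $K$-bi-Lipschitz homeomorphism $g$ from $\wh M$ to the hyperbolic manifold, such that:
\begin{enumerate}[\rm (1)]
\item each cusp, and each tube with $|\omega|>k$, is mapped onto a component of the thin part;
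\item each $g(X\times(1,\infty))$ misses the convex core, and $g$ extends conformally to $X\times\{\infty\}$.
\end{enumerate}
\end{theorem}

We shall use the following consequence:
\begin{equation}\label{legs}
\text{the image of $C_R$ lies within distance $D(R,S)$ of the union of the legs.}
\end{equation}
Indeed, by Lemma \ref{margulis}(1), the two loops at a point of $C_R$ can be pushed out of the cusps and the wide tubes with a bounded increase of length. If they are far from all legs, they then lie in an outer part, either over one cylinder of $X$ or in a contractible ball. In both cases they commute.

\section{Brick manifolds}

\subsection{Families of intervals}

Given non-empty intervals $J_i\subset\mathbb R$ ($i\in\Lambda$), call $\alpha\subset\Lambda$ a \emph{clique} if the $J_i$ with $i\in\alpha$ have a common point. Recall that finitely many intervals which meet pairwise have a common point.

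\begin{lemma}\label{intervals}
Suppose that no clique has more than $\mu<\infty$ elements. Let a group $\Gamma$ act on sets $\cx_i$ $(i\in\Lambda)$. For each clique $\alpha$, let $O_\alpha\subset\prod_{i\in\alpha}\cx_i$ be a single $\Gamma$-orbit, and suppose that $O_\alpha$ projects to $O_\beta$ whenever $\beta\subset\alpha$. Then there is $x\in\prod_{i\in\Lambda}\cx_i$ with $x|_\alpha\in O_\alpha$ for every clique $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\mu$, the case $\mu=0$ being empty. We may assume that any two intervals are joined by a finite chain of successively intersecting ones. Their union is then a union of consecutive compact intervals $I_m=[t_m,t_{m+1}]$, each contained in some $J_{i(m)}$, where $m$ ranges over an interval of integers containing $0$. Put $\Lambda_m=\{i: J_i\cap I_m\neq\emptyset\}$.

Fix $m$ and a point $p\in O_{\{i(m)\}}$. The intervals $J_i\cap I_m$ with $i\in\Lambda_m\setminus\{i(m)\}$ have cliques of size at most $\mu-1$. For such a clique $\alpha$, the set $\{y:(y,p)\in O_{\alpha\cup\{i(m)\}}\}$ is one orbit of the stabiliser of $p$. The induction hypothesis therefore gives a solution $x^m$ on $\Lambda_m$.

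The set $\Lambda_m\cap\Lambda_{m+1}=\{i:t_{m+1}\in J_i\}$ is a clique, so $x^m$ and $x^{m+1}$ differ on it by an element of $\Gamma$. Translating the $x^m$ one after another, outwards from $m=0$, we make them agree. They now define $x$, and every clique lies in some $\Lambda_m$.
\end{proof}

\subsection{Limits of models and their embeddings}

For the rest of this section, $G_n$, $G$ and $N$ are as in Theorem A. Let $g_n:\wh M_n\to\hh^3/G_n$ be the model maps. We pass to subsequences freely.

\begin{prop}\label{limit}
There are a manifold $\wh M$, assembled from blocks, outer pieces, tubes and cusps of rank one or two, and a $K$-bi-Lipschitz homeomorphism $g:\wh M\to N$ satisfying {\rm(1)} and {\rm(2)} of Theorem \ref{bcm}. The complement $M$ of the open cusps is mapped onto $N_0$.
\end{prop}

\begin{proof}
Since $G$ is non-elementary, the base points lie in $C_R$ for a fixed $R$. By \eqref{legs} they stay near a leg. Starting from this leg, we take limits of adjacent pieces successively.

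The blocks and the gluing isometries become constant. Tubes with bounded $\omega$ converge to tubes. The other tubes and the cusps, seen from a boundary point, converge to cusps. An outer piece, seen from a leg, converges to an outer piece; the new surface $X$ is a component of a limit in which some pants curves may be pinched. These limits make up the pointed limit $\wh M$ of the $\wh M_n$, and $g$ exists by the Arzel\`a--Ascoli theorem.

Injectivity radii converge locally uniformly, which gives (1). They are bounded below on the pieces not mentioned in (1), so $g(M)=N_0$.

Fixed points of loxodromic elements of $G$ are limits of those of the $G_n$. Hence every point of the convex core of $N$ is a limit of points of convex cores, and so lies outside $g(X\times(1,\infty))$. The rays $\{p\}\times[0,\infty)$ are minimising, so their images are uniform quasi-geodesics and their endpoints converge. Thus $g$ extends to $X\times\{\infty\}$ as a limit of conformal maps. The extension is a holomorphic homotopy equivalence to the conformal boundary of that end, and is therefore an isomorphism.
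\end{proof}

We identify $M$ with $N_0$ by $g$. Statement \eqref{legs} holds for $N$, with the same proof. Every point outside the sets $X\times(1,\infty)$ lies on an essential loop of length bounded in terms of $S$. Hence the surfaces $X$ make up the whole conformal boundary of $N$, and
\begin{equation}\label{inj}
\text{the injectivity radius on the convex core of $N$ is bounded in terms of $S$.}
\end{equation}

We call the legs, central parts, tubes and outer parts of $M$ its \emph{boxes}. The $i$th box is the product of a compact surface $F_i$ with an interval. On a tube, we choose a product structure whose vertical lines extend those on its two sides. An outer part is reparametrised as $F_i\times[0,\infty)$, where $F_i\times\{0\}$ is $X\times\{0\}$ without its cusps.

\begin{prop}\label{embedding}
There is an embedding of $M$ in $S\times(0,1)$ which takes each box to the product of an essential subsurface with an interval, and preserves the horizontal and vertical directions of the blocks. The outer parts reach $S\times\{0,1\}$, and no level meets more than $\mu=\mu(S)$ boxes.
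\end{prop}

\begin{proof}
Any finite collection of boxes appears in $\wh M_n=S\times(0,1)$ for large $n$, an outer part being represented by the column over $F_i\times\{0\}$. We keep the height function of $\wh M_n$, but choose the vertical lines on its pieces to extend those of these boxes. The $i$th box is then $x_{i,n}(F_i)\times J_{i,n}$ for an embedding $x_{i,n}:F_i\to S$. If the box is not a tube, we let $x_{i,n}$ also record its \emph{collars}, the cross-sections of the tubes and cusps of $\wh M_n$ adjoining $x_{i,n}(\partial F_i)$. The group $\Gamma$ of orientation-preserving homeomorphisms of $S$ acts on the set $\cx_i$ of such data.

After a diagonal argument, the order relations among $0$, $1$ and the endpoints of the $J_{i,n}$ are each eventually constant. A countable linear order embeds in $\mathbb Q$, so there are intervals $J_i\subset(0,1)$ realising the eventual relations. The size of their cliques is bounded in terms of $S$, because this is so in $\wh M_n$.

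Let $\alpha$ be a clique. For large $n$, the $x_{i,n}$ with $i\in\alpha$ combine to an embedding in $S$ of a fixed compact surface, namely the union of the $F_i$ with two points identified when their vertical segments meet in $M$. By the classification of surfaces, there are only finitely many such embeddings with collars modulo $\Gamma$. After another diagonal argument, $(x_{i,n})_{i\in\alpha}$ eventually lies in one orbit $O_\alpha$. Let $(x_i)$ be given by Lemma \ref{intervals}.

Choose a continuous height function $\tau:M\to(0,1)$ which maps each vertical segment of the $i$th box increasingly onto $J_i$. We do this first on the boxes other than tubes, keeping $\tau$ constant on their horizontal surfaces, and then interpolate across the tubes. Put $\eta=(x_i,\tau)$ on the $i$th box. Two boxes with disjoint intervals are disjoint and have disjoint images. Any other two are placed as in $\wh M_n$, up to an element of $\Gamma$ and a change of heights. Hence $\eta$ is well defined, continuous and injective.

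Finally, let $z\in M$. The boxes meeting the level $\tau(z)$, widened by their collars, cover a neighbourhood of $\eta(z)$. Moreover, the only box whose interior can enter the collar of a given box is an adjacent tube. Both assertions concern cliques and hold in $\wh M_n$, so they hold for $\eta$. Thus a neighbourhood of $\eta(z)$ meets the images of only finitely many boxes. Each box is embedded as a closed set, so $\eta$ is an embedding.
\end{proof}

\subsection{Bricks and ends}\label{SS_bricks}

From now on $M\subset S\times(0,1)$. A \emph{leaf} is a component of a level set of $M$. It meets at most $\mu$ boxes, so it is a compact essential subsurface of $S$, and in particular is $\pi_1$-injective in $M$. Since each box touches finitely many others, the leaves through a compact set lie in a compact set.

A component of $\partial M$ consists of vertical annuli and at most two horizontal ones. Call a leaf \emph{singular} if it contains a horizontal annulus of $\partial M$. The singular leaves are locally finite, and every other leaf has a product neighbourhood made of leaves. So the closures of the regions between singular leaves are products $F\times J$. These are the bricks of $M$. (If $J$ is open, then $M=F\times J$, and we cut it in two.) The \emph{joints} are the surfaces into which the horizontal annuli of $\partial M$ divide the singular leaves. Each joint adjoins at least one such annulus.

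If a half-open brick $F\times J$ meets only finitely many boxes, its end is that of an outer part, and we label it by $X$. There are at most $2\mu$ such bricks. Any other half-open brick contains infinitely many central parts. The cores of their trenches are non-peripheral in $F$, have bounded length and exit the end. By \eqref{dist}, each is within bounded distance of its closed geodesic or of its thin component. Far out, this component is not a cusp, because the cusps there are peripheral in $F$. So the geodesics exit the end too. The end is therefore simply degenerate, and these curves converge to its ending lamination, which we take as the label.

Let $e$ be an end of $M$. As level sets are compact, the height tends to a limit at $e$, and does so strictly from one side. Consequently, an annular component $T$ of $\partial M$ tending to $e$ meets the level of every point near $e$. Projecting to $S$, we conclude:
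\begin{equation}\label{periph}
\parbox{0.85\textwidth}{no non-peripheral simple closed curve on a joint or a non-singular leaf sufficiently near $e$ is homotopic into $T$.}
\end{equation}

\begin{lemma}\label{wild}
Let $B_k=F_k\times J_k$ be distinct bricks tending to an end $e$. Let $c_k\subset F_k$ be essential simple closed curves, all freely homotopic in $M$. Then they are homotopic into an annular component of $\partial M$ tending to $e$, and $c_k$ is peripheral in $F_k$ for large $k$.
\end{lemma}

\begin{proof}
By \eqref{periph} it suffices to prove the first assertion, and we may pass to subsequences. Make a homotopy from $c_k$ to $c_{k+1}$ transverse to the joints, and remove inessential circles of intersection. This shows that $c_k$ is isotopic into a joint $Y_k$ on a front of $B_k$. Let $P_k$ be a component of $\partial M$ with a horizontal annulus adjoining $Y_k$. Each component serves only finitely many $k$, so we may take the $P_k$ distinct. They then tend to $e$.

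Extend $c_k$, if it is non-peripheral, to a pants decomposition of $Y_k$; otherwise take any pants decomposition. Cut $Y_k$ along the parabolic pants curves, and realise the others by pleated surfaces. The thick components of these surfaces have bounded diameter and are mapped into the image of a fixed $C_R$. Their thin components are mapped into the thin part of $N$. We obtain a chain $V_k^0,\dots,V_k^m$ of connected subsets of $N$, each meeting the next, where $m$ is bounded and hence may be taken constant. Here
\begin{itemize}
\item $V_k^0$ is the closed geodesic or the cusp of $c_k$, and is independent of $k$;
\item $V_k^m$ is the cusp bounded by $P_k$;
\item every other member is the image of a thick component, or a thin component of $N$ into which some non-peripheral simple closed curve of $Y_k$ is homotopic.
\end{itemize}

Apply $\pr$ to these sets. We may assume that, for each $j$, the sets $\pr(V_k^j)$ either all meet one compact set or leave every compact set. Take the largest $j$ of the first kind. Then $j<m$, and by connectedness all later members of the chain tend to $e$. So the sets $\pr(V_k^j)$ meet a fixed compact set and contain points tending to $e$. They cannot have bounded diameter, and only finitely many thin components meet a compact set. Hence, along a subsequence, they equal one annular component of $\partial M$, which tends to $e$. By \eqref{periph}, $j=0$.
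\end{proof}

\subsection{Proper homotopies}

Let $\wt M\subset\hh^3$ be the universal cover of $M$.

\begin{lemma}\label{proper}
Let $h:(M,\partial M)\to(M,\partial M)$ be a proper map with a lift $\wt h$ commuting with $G$. Suppose that each half-open brick has a lift $\wt B$ containing both $z$ and $\wt h(z)$ for points $z$ arbitrarily far out in the brick. Then $h$ is properly homotopic to the identity as a map of pairs.
\end{lemma}

\begin{proof}
Each boundary plane of $\wt M$ is determined by its stabiliser, and so is preserved by $\wt h$. Exhaust $M$ by compact sets $\emptyset=W_0\subset W_1\subset\cdots$ cut off by joints and non-singular leaves. The components of the preimage of $M\setminus W_j$, which we call \emph{$j$-regions}, are contractible, since these surfaces are incompressible. A lift of one of the surfaces separates $\wt M$. It meets a boundary plane in at most one line, because the stabilisers of two of its boundary lines do not commute. So a $j$-region meets a boundary plane in a contractible set, if at all.

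Fix $j$. Away from $W_j\cup h^{-1}(W_j)$, the condition that $z$ and $\wt h(z)$ lie in the same $j$-region is locally constant. It holds at points arbitrarily near every end: for the end of a brick by hypothesis, and for any other end because entire components of $\partial M$ tend to it. Hence it holds outside a compact subset of $M$.

Triangulate $M$. To a simplex $\sigma$ of $\wt M$, assign the $j$-region containing $\sigma\cup\wt h(\sigma)$ with $j$ largest. If $\sigma$ lies in a boundary plane, intersect this region with the plane. These sets are contractible, and the set of a face lies in the set of the simplex. We can therefore build an equivariant homotopy within them, skeleton by skeleton. It is proper because $j\to\infty$ as $\sigma$ goes to infinity in $M$.
\end{proof}

\section{The quasi-isometry theorem for geometric limits}

Let $f:N_1=\hh^3/G_1\to N_2=\hh^3/G_2$ be as in Theorem D. Using a lift $\wt f$, we regard $G_1$ and $G_2$ as one group $G$ acting on two copies $H_1$, $H_2$ of $\hh^3$. We write $\ell_i$, $\Sigma^i_R$ and $C^i_R$ accordingly, and identify $(N_1)_0$ with its model $M$. In this section constants may depend on $N_1$, $N_2$ and $f$.

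\begin{theorem}\label{qi}
There is an equivariant quasi-isometry $H_1\to H_2$ whose extension to the domain of discontinuity is the lift of the conformal map given by $f$.
\end{theorem}

The quasi-isometry will be read off from the $G$-invariant sets
\[
Z_L=\{(x,y)\in H_1\times H_2:\ \Sigma^1_L(x)\cap\Sigma^2_L(y)\text{ contains two non-commuting elements}\}.
\]
A bounded neighbourhood of $Z_L$ lies in some $Z_{L'}$, and so does the orbit of any compact set.

\subsection{Tight tube unions}\label{SS_tubes}

We now forget the boxes of $M$ and keep only its leaves. We are free to change the product structure of a brick by a level-preserving isotopy. In this subsection and the next, a \emph{tube} is the product of a non-peripheral annulus in a leaf with a compact interval. The complement of a locally finite family of tubes is divided into bricks as in \S\ref{SS_bricks}. Cut off a neighbourhood of each geometrically finite end along a leaf, and let $E$ be the union of these neighbourhoods.

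\begin{lemma}\label{tubes}
There is a locally finite family of tubes outside $E$ with the following properties.
\begin{enumerate}[\rm (1)]
\item Both $\ell_1$ and $\ell_2$ are bounded on their cores.
\item Each homotopy class contains only finitely many of them.
\item Every brick $F\times J$ of the complement of $E$ and the tubes is compact. Either $\xi(F)=4$ and its fronts meet two tubes whose cores are adjacent in $\cc(F)$, or $F$ is a pair of pants. Each front of a brick of the second kind is attached to one of the first kind or to $E$, and there are no other attachments.
\end{enumerate}
\end{lemma}

\begin{proof}
First remove tubes adjoining $E$ along a pants decomposition of its frontier. In each simply degenerate brick, take a tight ray to the ending lamination, which is the same for $N_1$ and $N_2$. By Corollary \ref{ray}, it yields a geodesic ray of curves $c_0,c_1,\dots$ on which $\ell_1$ and $\ell_2$ are bounded in terms of $S$. Remove tubes along the $c_i$, at successive disjoint intervals of heights tending to the end.

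We now perform a step for each $j=\xi(S),\dots,4$. Before step $j$, all bricks have $\xi\le j$, and we shall check below that they are compact. Let $F\times[a,b]$ be a brick with $\xi(F)=j$. Each of its fronts contains a horizontal boundary annulus. Otherwise $F$ would continue through the singular leaf into a brick containing also an annulus adjoining $F$, and that brick would have $\xi>j$.

Choose one such annulus on each front, and join their cores by a tight geodesic $v_0,\dots,v_m$. Remove tubes along each $v_i$ over an interval $J_i\subset[a,b]$. We take these intervals in increasing order, with the first and last tubes prolonging the chosen annuli. If $j>4$, the $J_i$ cover $[a,b]$ and exactly the consecutive ones overlap, so that all remaining bricks have $\xi<j$. If $j=4$, the $J_i$ are disjoint. There are finitely many steps, so Theorem \ref{apriori}(1) gives (1).

Property (2) holds at every stage. Indeed, by Lemma \ref{wild}, an infinite family of homotopic tubes would have infinitely many members in one simply degenerate brick. But the tubes inserted between the heights of $c_i$ and $c_{i+1}$ have cores within distance $1$ of $\{c_i,c_{i+1}\}$ in the curve graph. So the cores go to infinity there, which is absurd.

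Suppose that at some stage a brick $F\times J$ were not compact. By (2), each component of $\partial F\times J$ meets only finitely many tubes, and so eventually lies in $\partial M$. Then an end of $F\times J$ consists of entire leaves of a half-open brick of $M$. This is impossible, since each such end has been cut off or drilled.

The remaining assertions of (3) follow from the last step, and from the argument about fronts applied to a pair of pants.
\end{proof}

\subsection{A map of degree one}

\begin{lemma}\label{degree}
There are equivariant continuous maps $\psi_i:\wt M\to H_i$, and a set $\Theta\subset N_1$ consisting of $\partial M$ and a locally finite family of closed geodesics, such that:
\begin{enumerate}[\rm (1)]
\item for every $R$ there is $L$ with $(\psi_1(z),\psi_2(z))\in Z_L$ whenever $\psi_1(z)$ lies in $C^1_R$ and does not project into $\Theta$;
\item $\pr\circ\psi_1$ descends to a proper map $\psi:(M,\partial M)\to(M,\partial M)$ of degree one.
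\end{enumerate}
\end{lemma}

\begin{proof}
Let $M'$ be the complement of the tubes of Lemma \ref{tubes}. We first define the maps over $M'$.

Take a brick $F\times J$ with $\xi(F)=4$. Identify $F$ with one of two fixed Riemannian surfaces so that the two curves on its fronts become a fixed pair. These curves and the boundary curves have bounded traces for both actions. For a one-holed torus, the two curves are generators $a,b$, and $\tr ab$ is bounded because
\[
\tr[a,b]=\tr^2a+\tr^2b+\tr^2ab-\tr a\,\tr b\,\tr ab-2 .
\]
For a four-holed sphere, there are generators $a,b,c$ such that $a,b,c,abc$ are the boundary curves and $ab,bc$ are the two curves. By Fricke's relation, $\tr ac$ is a root of a monic quadratic whose coefficients are polynomials in these six traces, so it too is bounded. In both cases Lemma \ref{margulis}(3) gives a point of $H_i$ which the generators move a bounded distance. Hence there is a uniformly Lipschitz equivariant map $\wt F\to H_i$. We use it on every leaf of the brick.

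Over $E$, take maps which are Lipschitz on the frontier and which, outside a compact subset of $E$, are the inclusion and $\wt f$.

On a brick whose leaf is a pair of pants, the maps are now given on both fronts. A pair of pants has only finitely many isotopy classes of homeomorphisms. So, after an isotopy, both maps are uniformly Lipschitz for one standard metric, and by Lemma \ref{margulis}(2) they are a bounded distance apart. We fill in the brick with this isotopy followed by the geodesic homotopy.

Every leaf of every brick is now mapped by a uniformly Lipschitz map, for some identification with a standard surface. Hence the bricks are mapped into a fixed $Z_{L_0}$, and their images in $N_1$ have bounded diameter.

By Lemma \ref{tubes}(2), the tubes merge into compact solid tori. None of them joins $\partial M$ to itself, because distinct cusps are not homotopic and the top of a boundary torus lies above its bottom. Deleting those which touch $\partial M$ therefore changes $M$ only by an isotopy near its boundary. So we may regard $M$ as the union of $M'$ and the remaining solid tori.

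The \emph{target} of a component of $\partial M'$ is the closed geodesic or the component of $\partial M$ into which it is homotopic. Let $\Theta$ be the union of the targets. In a collar of $\partial M'$, insert the homotopy which moves $\psi_1$ to the target along perpendiculars and leaves $\psi_2$ fixed. Then extend both maps over the solid tori, keeping $\psi_1$ in the lifted targets, which are contractible.

To prove (1), consider one of these perpendiculars, starting from the image of a brick. Its initial point lies in $C^1_{L_0}$ and is moved a bounded distance by a non-trivial element preserving the lifted target. By \eqref{dist}, the perpendicular either has bounded length or enters a Margulis tube after a bounded distance. By Lemma \ref{margulis}(1), only a bounded initial segment can meet $C^1_R$. This proves (1) on the bricks and their collars. Over $E$, it follows from \eqref{legs}, which confines $z$ to the orbit of a compact set.

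Suppose that infinitely many bricks, with their collars, had $\psi$-images meeting one compact set. By the description of the perpendiculars, the bricks themselves would be mapped into a compact subset of $N_1$. By Lemma \ref{tubes}(3), the same would hold for infinitely many bricks with $\xi=4$. The curves on their upper fronts would then be represented by loops of bounded length in a compact set, contradicting Lemma \ref{tubes}(2). It follows that $\Theta$ is locally finite and that each compact target receives finitely many solid tori. So does each annular target, by Lemma \ref{tubes}(2). Thus $\psi$ is proper.

Finally, the hypothesis of Lemma \ref{proper} holds. This is clear at the geometrically finite ends. In a simply degenerate brick $F\times J$, the tubes along the $c_i$ are mapped to their geodesics, and these exit the given end in the cover associated with $\pi_1(F)$. So $\psi$ is properly homotopic to the identity and has degree one.
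\end{proof}

\subsection{Comparison of lengths}

\begin{lemma}\label{lengths}
For every $R$ there is $R'$ such that $\ell_2(\gamma)\le R'$ whenever $x\in C^1_R$ and $\gamma\in\Sigma^1_R(x)$.
\end{lemma}

\begin{proof}
We may assume that $\gamma$ has an axis in $H_2$. By Lemma \ref{margulis}(1), $x$ is within bounded distance of $\wt M$. So $\gamma$ is represented by a smooth embedded loop $l$ in $M\setminus\Theta$ having a $\gamma$-invariant lift $\wt l$ within bounded distance of the orbit $\{\gamma^jx\}$.

Approximate $\psi$ by a smooth map transverse to $l$. The preimage of $l$ is a compact $1$-manifold which maps to $l$ with total degree one. Some component therefore maps with degree $m\ne0$. It has a $\gamma^m$-invariant connected lift $\beta\subset\wt M$ with $\psi_1(\beta)$ close to $\wt l$. By Lemma \ref{degree}(1), there is $L=L(R)$ such that
\[
\psi_2(\beta)\subset\bigcup_{j\in\mathbb Z}\gamma^jW,\qquad\text{where } W=\{y:(x,y)\in Z_L\}.
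\]

By Lemma \ref{margulis}(1), $\Sigma^1_L(x)$ has at most $n=n(R)$ elements. By Lemma \ref{margulis}(2), $W$ is the union of at most $n^2$ sets of diameter at most $D=D(L)$, one for each non-commuting pair in $\Sigma^1_L(x)$.

Project $H_2$ orthogonally to the axis of $\gamma$. The set $\psi_2(\beta)$ is connected and $\gamma^m$-invariant, so it projects onto the whole axis. The quotient of the axis by $\gamma$, a circle of length $\ell_2(\gamma)$, is thus covered by $n^2$ arcs of length at most $D$. Hence $\ell_2(\gamma)\le n^2D$.
\end{proof}

\begin{corollary}\label{coarse}
For every $R$, the projection of some $Z_L$ to $H_1$ contains $C^1_R$. If $(x,y),(x',y')\in Z_L$, then $d(y,y')$ is bounded in terms of $L$ and $d(x,x')$. The same holds with the two factors exchanged.
\end{corollary}

\begin{proof}
Let $x\in C^1_R$. Lemma \ref{lengths}, applied with $2R$, and Lemma \ref{margulis}(3) give a point $y''$ which all elements of $\Sigma^1_R(x)$ move a bounded distance. This proves the first assertion. For the second, take $R=L+2d(x,x')$. Then $\Sigma^1_R(x)$ contains the non-commuting pairs belonging to $(x,y)$ and to $(x',y')$. By Lemma \ref{margulis}(2), both $y$ and $y'$ are near $y''$. The last assertion follows on applying the whole argument to $f^{-1}$.
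\end{proof}

\subsection{Extension to a quasi-isometry}

\begin{proof}[Proof of Theorem \ref{qi}]
Let $Q_i\subset H_i$ be the preimage of the thick part of $N_i$, and $E_i\subset H_i$ that of the outer parts $X\times[0,\infty)$ of its model. The conformal map given by $f$, multiplied by the identity of $[0,\infty)$, lifts to an equivariant map $u:E_1\to E_2$. It is bi-Lipschitz for the path metrics. The thick points outside the outer parts are uniformly close to legs, so $Q_i\subset C^i_R\cup E_i$ for some $R$. For large $L$, the projection of
\[
Z=Z_L\cup\operatorname{graph}(u)
\]
to $H_i$ is therefore at finite Hausdorff distance from $Q_i$.

We claim that, for two points of $Z$, a bound on their distance in one factor gives a bound in the other. By \eqref{legs}, each $E_1\cap C^1_{R'}$ is cocompact, so the graph of $u$ over it lies in some $Z_{L'}$. Thus Corollary \ref{coarse} applies unless both points are in the graph of $u$. In that case, join them by a path of bounded length in $\wt M$. If it stays in $E_1$, we use that $u$ is Lipschitz. Otherwise both points are near the frontier of $E_1$ in $\wt M$, which is cocompact, and the corollary applies again. The other direction is symmetric.

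Hence $Z$ defines equivariant maps $\Phi:Q_1\to Q_2$ and $\Phi':Q_2\to Q_1$. They take bounded distances to bounded distances, uniformly, and are inverse to each other up to a bounded error. It remains to extend them over the thin parts.

Let $T$ be a component of $H_1\setminus Q_1$, of radius $r$, where $r=\infty$ for a horoball. Let $T'$ be the component of $H_2\setminus Q_2$ with the same stabiliser; if it is empty or has radius less than $1$, take the $1$-neighbourhood of the axis instead. Let $r'$ be its radius. Horoballs correspond to horoballs, since $f$ preserves cusps.

Each point of $\Phi(\partial T)$ is thick and is moved a bounded distance by a non-trivial element of the stabiliser. By \eqref{dist}, $\Phi|\partial T$ is uniformly close to a map $\varphi:\partial T\to\partial T'$. On these flat surfaces, again by \eqref{dist}, the intrinsic distance is bounded exactly when the hyperbolic distance is. So $\varphi$ is uniformly coarsely Lipschitz for the flat metrics, and preimages of unit discs have bounded diameter.

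If $r$ is finite, the two surfaces are cylinders of circumferences $2\pi\sinh r$ and $2\pi\sinh r'$. Comparing the areas of very large discs shows that $\sinh r/\sinh r'$ is bounded above. By symmetry, $|r-r'|$ is bounded whenever one of the radii is large. Components of bounded radius lie near $Q_i$ and may be ignored.

On each other component, send the point at depth $s$ beneath $p\in\partial T$ to the point at depth $\min(s,r')$ beneath $\varphi(p)$, choosing any $p$ for a point of the axis. For $s\le r-1$, the flat metric at depth $s$ is uniformly comparable to $e^{-s}$ times that of $\partial T$. So the points at depth $s$ beneath $p$ and $q$ are a bounded distance apart exactly when the flat distance from $p$ to $q$ is $O(e^s)$. This condition is preserved by $\varphi$.

The extended map is therefore coarsely Lipschitz on $H_1$, and the corresponding extension of $\Phi'$ is a coarsely Lipschitz coarse inverse. The resulting quasi-isometry is at bounded distance from $u$ on $E_1$, and so has the required boundary values.
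\end{proof}

\section{Proofs of Theorems}

\subsection{Proofs of Theorem A and Corollary B}

\begin{proof}[Proof of Theorem A]
Propositions \ref{limit} and \ref{embedding} and \S\ref{SS_bricks} give the labelled brick manifold, its block decomposition, the bi-Lipschitz homeomorphism and (iv). The constant depends only on $\chi(S)$, since there are finitely many surfaces with a given Euler characteristic. Properties (i) and (ii) hold for the non-cuspidal part of any hyperbolic $3$-manifold.

Let $A$ be an annulus as in (iii), in general position with respect to the joints. Suppose that only finitely many circles of intersection are essential in $A$. Deleting a compact part of $A$ and the discs bounded by the other circles, we get a connected unbounded subset of $A$ inside one brick. Then $e$ is the end of a half-open brick and is tame, contrary to assumption. So the core of $A$ is homotopic to simple closed curves on infinitely many bricks tending to $e$, and Lemma \ref{wild} gives (iii).
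\end{proof}

\begin{proof}[Proof of Corollary B]
The second assertion is \eqref{inj}. For the first, it suffices by symmetry to count the ends at which the height approaches its limit $t$ from below. Rays to distinct such ends eventually share no box and cross all levels just below $t$. So there are at most $\mu$ of these ends for each $t$.

Let $\nu(t)$ be the number of boxes whose intervals contain $(t-\delta,t]$ for some $\delta>0$. If $t<1$ is such a limit, a ray to the end eventually avoids these boxes. Hence $\nu(s)>\nu(t)$ for all $s$ just below $t$. Among the limits with a given value of $\nu$, each is therefore isolated from the left, and so there are countably many of them.
\end{proof}

\subsection{Proof of Theorem D}

\begin{proof}[Proof of Theorem D]
The quasi-isometry of Theorem \ref{qi} extends to an equivariant quasi-conformal homeomorphism of the sphere, which is conformal on the domain of discontinuity. By \eqref{inj} and Theorem \ref{mcmullen}, its dilatation vanishes on the limit set as well. So it extends to an equivariant isometry $\wt\iota:H_1\to H_2$, which covers an isometry $\iota:N_1\to N_2$.

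We apply Lemma \ref{proper} to $h=\iota^{-1}\circ f$ on $M$. Let $\wt B$ be a lift of a half-open brick $F\times J$. If the brick is geometrically finite, then $\wt f(\wt B)$ and $\wt\iota(\wt B)$ face the same component of the domain of discontinuity, by Theorem \ref{qi}. If it is simply degenerate, take curves $c_i\in\pi_1(F)$ converging to its ending lamination. By Thurston's theorem, for large $i$ both sets contain the part of the axis of $c_i$ outside the cusps. In either case $\wt f(\wt B)$ and $\wt\iota(\wt B)$ meet arbitrarily far out. Hence $h|M$ is properly homotopic to the identity as a map of pairs.

A cusp is the product of a torus with a ray, or of a circle with a half-plane. The homotopy extends properly over the cusps, and ends at a map which is the identity on $M$. Regard each half-plane as a closed quadrant. Then the linear homotopy to the identity, taken in the universal cover of each cusp, descends to a proper homotopy fixing the boundary. Thus $h$ is properly homotopic to the identity of $N_1$, and $f$ is properly homotopic to $\iota$.
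\end{proof}

\begin{thebibliography}{99}

\bibitem{bon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem{bo} F. Bonahon and J.-P. Otal, \emph{Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes}, Bull. London Math. Soc. 20 (1988), 255--261.

\bibitem{bow1} B. H. Bowditch, \emph{Length bounds on curves arising from tight geodesics}, Geom. Funct. Anal. 17 (2007), 1001--1042.

\bibitem{bow2} B. H. Bowditch, \emph{The ending lamination theorem}, preprint, University of Warwick.

\bibitem{bf} E. Breuillard and K. Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{br} J. Brock, \emph{Iteration of mapping classes and limits of hyperbolic 3-manifolds}, Invent. Math. 143 (2001), 523--570.

\bibitem{bcm} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: The Ending Lamination Conjecture}, Ann. of Math. 176 (2012), 1--149.

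\bibitem{ha} R. Halin, \emph{On the representation of triangulation graphs in trees}, European J. Combin. 5 (1984), 23--28.

\bibitem{jm} T. J{\o}rgensen and A. Marden, \emph{Algebraic and geometric convergence of Kleinian groups}, Math. Scand. 66 (1990), 47--72.

\bibitem{kt} S. Kerckhoff and W. Thurston, \emph{Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space}, Invent. Math. 100 (1990), 25--47.

\bibitem{kl} E. Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. 16 (2022).

\bibitem{mm1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{mm2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{mc} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142, Princeton University Press, 1996.

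\bibitem{mi1} Y. Minsky, \emph{The classification of punctured-torus groups}, Ann. of Math. 149 (1999), 559--626.

\bibitem{mi2} Y. Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. 171 (2010), 1--107.

\bibitem{oh} K. Ohshika, \emph{Divergence, exotic convergence and self-bumping in quasi-Fuchsian spaces}, Ann. Fac. Sci. Toulouse Math. 29 (2020), 805--895.

\bibitem{os} K. Ohshika and T. Soma, \emph{Geometry and topology of geometric limits I}, arXiv:1002.4266.

\bibitem{sch} R. Schwartz, \emph{The quasi-isometry classification of rank one lattices}, Publ. Math. IH\'ES 82 (1995), 133--168.

\bibitem{so1} T. Soma, \emph{Geometric limits of quasi-Fuchsian groups}, arXiv:math/0702725.

\bibitem{so2} T. Soma, \emph{Geometric approach to Ending Lamination Conjecture}, arXiv:0801.4236.

\end{thebibliography}

\end{document}
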